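# Separating Massart Noise from Classification Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a concept class that can be learned when every label is flipped with probability exactly $\eta$ can also be learned when each label is flipped with probability at most $\eta$. We show that it need not be, even if the goal is only misclassification error $\eta+\varepsilon$. We construct a class that is learnable in polynomial time, under every distribution, with classification noise of any rate below $1/2$. Under Massart noise of any fixed positive rate, it cannot be learned efficiently from statistical queries, nor by any efficient algorithm if learning parity with noise is subexponentially hard. Our methods include a search over distinguishing events and a randomized mapping from noisy parities to noisy labels.

## 1 Introduction

We compare two models of label noise in distribution-free PAC learning. Under *classification noise (CN)* (Angluin and Laird, 1988), each label is flipped with the same probability $\eta<1/2$. Under *Massart noise* (Sloan, 1988; Massart and Nédélec, 2006), the label of $x$ is flipped with an unknown probability $\eta(x)\le\eta$. The Massart adversary can only remove noise, and the target concept misclassifies at most an $\eta$ fraction of the examples in both models. The standard goal under Massart noise is therefore misclassification error $\eta+\varepsilon$, which every CN learner attains when the noise is uniform.

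Our motivation is the theory of reductions between noise models. Every statistical query (SQ) algorithm tolerates classification noise (Kearns, 1998), and CN learnability extends to noise rates that depend on the true label (Ralaivola et al., 2006). No comparably general theorem is known for Massart noise. What can be learned in that model was asked by Sloan (1988), Cohen (1997) and Blum (2003). The answers so far, most notably for halfspaces (Diakonikolas et al., 2019), bring particular CN learnable classes to error $\eta+\varepsilon$. To our knowledge the general question has remained open:

> *Is every class that is efficiently learnable under classification noise, or at least from statistical queries, efficiently learnable to error $\eta+\varepsilon$ under Massart noise?*

We answer it negatively: unconditionally for SQ algorithms, and under a cryptographic assumption for all algorithms.

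### 1.1 Our Results and Techniques

Our construction can be described using the *distinguishing event* of Kearns and Wu (2016). They consider data drawn from one of two distributions according to a hidden label. They show that an event with noticeably different probabilities under the two can be mapped randomly to a noisy label, and that it suffices to search a polynomial-sized class of candidate events. Similar events appear on both sides of our separation.

For the upper bound, we design a class in which conditioning on the *true* label exposes a distinguishing event. The event belongs to a class of $n$ candidates, and very few other candidates can imitate it. Classification noise leaves the relevant probabilities recoverable, which gives:

**Theorem 1 (Informal Statement, Classification Noise).** *There is a class $\mathcal C$ that is learnable from statistical queries in polynomial time under every distribution. Hence $\mathcal C$ is CN learnable.*

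For the lower bound, we choose the noise rates so that conditioning on the *observed* label exposes no event that an algorithm could find. A randomized mapping then produces exactly these examples from an instance of learning parity with noise (LPN).

**Theorem 2 (Informal Statement, Massart Noise).** *Fix any $\eta\in(0,1/2)$. An SQ algorithm that learns $\mathcal C$ to error $\eta+\eta/(8n)$ under Massart noise needs $n^{\Omega(\log^{1/4}n)}$ queries or tolerance $n^{-\Omega(\log^{1/4}n)}$. If LPN is subexponentially hard, no polynomial-time algorithm attains this error. At noise rate $1/2-\Theta(1/n)$, the same conclusions hold for weak learning.*

The hard noise function equals $\eta$ on all but an $o(1)$ fraction of the distribution, so correcting a vanishing fraction of the labels is enough to make learning hard. The SQ separation also holds, for suitable parameters of the class, when $\varepsilon$ tends to zero arbitrarily slowly. We do not prove a superpolynomial bound for constant $\varepsilon$.

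### 1.2 Related Works

On the algorithmic side, error $\eta+\varepsilon$ is attainable for halfspaces (Diakonikolas et al., 2019; Chen et al., 2020) and for unions of a constant number of rectangles (Diakonikolas et al., 2021). Chen et al. (2020) also show that distribution-free algorithms using only *correlational* queries tolerate Massart noise. Our result shows that this does not extend to general statistical queries.

The closest lower bounds concern the more demanding goal of competing with the error OPT of the target. This is hard for halfspaces, both in the SQ model (Chen et al., 2020; Diakonikolas and Kane, 2022; Nasser and Tiegel, 2022) and under learning with errors (Diakonikolas et al., 2022). Those results separate the two noise models for that goal. They cannot do so for $\eta+\varepsilon$, which halfspace learners attain.

Patel (2026) recently gave an SQ learnable class of superpolynomial dimension complexity, answering a question of Feldman, Kamath and Srebro. That theorem rules out one route to a positive answer to our question, namely embedding every SQ learnable class into halfspaces. Its statement does not concern label noise.

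We also borrow several standard tools. Branching on heavy values is in the spirit of the SQ algorithm for disjunctions of Diakonikolas, Kane and Ren (2025). The function $\Phi$ of Section 5 is an inclusion–exclusion polynomial (compare Linial and Nisan, 1990). Testing equality by a random linear combination is a familiar randomized encoding, and our SQ argument follows Blum et al. (1994).

## 2 Preliminaries

### 2.1 Model: Massart Learning

Let $\mathcal C$ be a class of $\{\pm1\}$-valued concepts over contexts of length $n$. A *Massart distribution of rate $\eta$* for $c\in\mathcal C$ draws $x$ from an arbitrary distribution $\mathcal D$ and returns $(x,y)$. Here $y=-c(x)$ with probability $\eta(x)\le\eta$, and $y=c(x)$ otherwise. The error of a hypothesis is $err(h)=\Pr[h(x)\ne y]$.

**Definition 1 (Massart Learnable).** The class $\mathcal C$ is *Massart learnable at rate $\eta$* if some algorithm, given $\varepsilon$ and examples from any Massart distribution of rate $\eta$ for any $c\in\mathcal C$, runs in time $\mathrm{poly}(n,1/\varepsilon,1/(1-2\eta))$ and with probability at least $2/3$ outputs an efficiently evaluable $h$ with $err(h)\le\eta+\varepsilon$.

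### 2.2 Related Learning Models

**CN Learning.** Here $\eta(x)=\eta$ for all $x$. The class is *CN learnable* if $\Pr[h(x)\neq c(x)]\le\varepsilon$ can be attained with probability $1-\delta$ in time $\mathrm{poly}(n,1/\varepsilon,1/\delta,1/(1-2\eta))$. Such an $h$ has $err(h)\le\eta+\varepsilon$.

**SQ Learning.** An SQ algorithm submits functions $\phi(x,y)\in[-1,1]$ and receives their expectations up to an additive *tolerance* $\tau$. The class is *SQ learnable* if noise-free queries yield error $\varepsilon$ under every distribution, with running time and $1/\tau$ polynomial in $n$ and $1/\varepsilon$. We use two published results.

- If a polynomial-time SQ algorithm with inverse polynomial tolerance attains error $1/2-1/\mathrm{poly}(n)$ under every distribution, then the class is SQ learnable (Aslam and Decatur, 1998).
- Every SQ learnable class is CN learnable (Kearns, 1998).

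**Learning Parity with Noise.** An LPN sample of dimension $\ell$ and rate $\nu$ is a pair $(u,\langle u,s\rangle+\xi)$. The secret $s\in\mathbb F_2^\ell$ is uniform and shared by all samples, $u$ is uniform, and $\xi\sim\mathrm{Bernoulli}(\nu)$.

**Assumption 1 (Subexponential LPN).** *For all constants $\nu\in(0,1/2)$ and $C$, and all sufficiently large $\ell$, no circuit of size $2^{C\ell^{4/5}}$ distinguishes LPN samples from uniform pairs with advantage $1/3$.*

For comparison, the algorithm of Blum et al. (2003) takes time $2^{O(\ell/\log\ell)}$.

Like Kearns and Wu, we use Le Cam's method to run a learner on a slightly perturbed input. We need only the following form, which holds because total variation distance is subadditive over products.

**Lemma 1.** *If two distributions are within total variation distance $\zeta$, the outputs of any algorithm on $k$ examples from each are within distance $k\zeta$.*

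## 3 A Concept Class with Few Distinguishing Events

Fix integers $T\ge6$ and $m\ge T^4$. Logarithms are base 2. Set
$$n=2^m,\qquad R=T^2,\qquad d=n^3,\qquad r=\lceil 10m/R\rceil,\qquad L=4R\,2^r,\qquad K=32R^2L.$$

The class is specified by a public *table* of matrices $G_1,\dots,G_d\in\mathbb F_2^{(R+1)\times m}$. Write $M_j$ for the first $R$ rows of $G_j$. We need the table to behave like a random one in two respects.

**Lemma 2.** *With probability at least $1-2/n$, a uniformly random table satisfies:*

*(G1) For every $Y\subseteq\mathbb F_2^m$ of size $L$, there are fewer than $L$ indices $j$ for which some fiber of $M_j$ contains at least $2^r$ points of $Y$.*

*(G2) For all distinct nonzero $\alpha,\alpha'\in\mathbb F_2^{R+1}$ and all $f,f'\in\mathbb F_2^m$, at most $2d/n^2$ indices $j$ have $G_j^\top\alpha=f$ and $G_j^\top\alpha'=f'$. Consequently, at most $2d/n$ have $G_j^\top\alpha=f$.*

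Fix such a table. It has size $\mathrm{poly}(n)$ and is given to all algorithms.

A *symbol* is a pair $\sigma=(j,b)\in\Sigma=[d]\times\mathbb F_2^{R+1}$. The *residue* of $v\in\mathbb F_2^m$ at $\sigma$ is $G_jv+b$. We say $v$ *matches* $\sigma$ if the first $R$ bits of the residue vanish, and we call its last bit the *check bit*.

A context is a tuple $x\in\Sigma^R$ with $x_i=(j_i,b_i)$, padded to length $n$. Its $R$ *blocks* are divided into $T$ *groups* of $T$ blocks each.

**Definition 2 (The Class $\mathcal C_{m,T}$).** Given $\mathbf v=(v_1,\dots,v_R)\in(\mathbb F_2^m)^R$ and a context $x$, let $z_i=G_{j_i}v_i+b_i$. Set $A_g=1$ if $v_i$ matches $x_i$ for every block $i$ of group $g$, and $A_g=0$ otherwise. We call group $g$ *active* if $A_g=1$. Its *vote* is
$$t_g=A_g\cdot(-1)^{\text{sum of the check bits in group }g}.$$
The concept $c_{\mathbf v}$ is $+1$ if $\sum_g t_g>0$, and $-1$ otherwise.

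The class $\mathcal C$ of the introduction consists of the classes $\mathcal C_{T^4,T}$ for $T\geq 6$.

Our candidate events are $E_v=\{\sigma: v\text{ matches }\sigma\}$, one for each $v\in\mathbb F_2^m$. A uniform symbol lies in $E_v$ with probability $2^{-R}$. Thus $E_v$ distinguishes a distribution $\mu$ from the uniform one whenever $\mu(E_v)\ge1/(2R)$. Unless $\mu$ has a heavy symbol, few candidates can do this.

**Lemma 3.** *If $\mu(\sigma)\le1/K$ for all $\sigma\in\Sigma$, then fewer than $L$ vectors $v$ satisfy $\mu(E_v)\ge1/(2R)$.*

## 4 Learning under Classification Noise

**Theorem 3 (Formal Version of Theorem 1).** *The class $\mathcal C_{m,T}$ is SQ learnable, and hence CN learnable, with polynomial bounds that do not depend on $T$.*

The proof has three steps.

1. We grow a tree of events by branching on heavy symbols and on likely distinguishing events.
2. We show that some node of the tree is correlated with the target.
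3. We turn this node into a weak hypothesis and apply boosting.

### 4.1 Searching the Class of Events

Let $\omega=(3K)^{-R}$, and make all queries with tolerance $\tau=\omega/(4K)$. The nodes of the tree are subsets of $\Sigma^R$, and the root is $\Sigma^R$. For each node $E$ of depth less than $R$, each label $y$ and each block $i$:

- Estimate $\Pr[x\in E,\ c(x)=y,\ x_i=\sigma]$ for every $\sigma\in\Sigma$. For each of the $2K$ symbols with the largest estimates, create the child $E\cap\{x_i=\sigma\}$.
- Estimate $\Pr[x\in E,\ c(x)=y,\ x_i\in E_v]$ for every $v\in\mathbb F_2^m$. For each of the $L$ vectors with the largest estimates, split $E\cap\{x_i\in E_v\}$ into two children according to the check bit of $v$ at $x_i$.

Branching over all $n$ candidates would cost $n^R$. Keeping only short lists makes the search polynomial.

**Lemma 4.** *The tree has at most $2n^{11}$ nodes. Moreover $\omega\ge n^{-11}$ and $\tau\ge n^{-12}$.*

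### 4.2 Finding a Correlated Event

If the target is far from constant on a node, one of its two labels forces a match in some block that is not yet determined. That block has either a heavy symbol or a distinguishing event on the short list. In both cases some child determines it.

**Lemma 5.** *For every $\mathcal D$, every $c\in\mathcal C_{m,T}$ and all valid answers to the queries, some node $E$ satisfies $|\mathbb E_{\mathcal D}[c(x)\mathbf 1_E(x)]|\ge\omega/3$.*

*Proof of Theorem 3.* Consider all hypotheses that are constant on a node $E$ and constant on its complement. By Lemma 5, one of them has correlation at least $\omega/3$ with $c$. Estimate all these correlations and output the hypothesis with the largest estimate. Its correlation is at least $\omega/3-2\tau\ge\omega/4$, so its error is at most $1/2-\omega/8$.

By Lemma 4 and $|\Sigma|\le2n^4$, the running time, $1/\tau$ and $1/\omega$ are bounded by a fixed polynomial in $n$. The two results quoted in Section 2.2 complete the proof. ∎

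## 5 Hardness under Massart Noise

Define
$$q=2^{RT}=2^{T^3},\qquad \gamma=\frac1{2q^T}=2^{-T^4-1}\ge\frac1{2n},\qquad \eta^*=\frac{1-\gamma}{2-\gamma}.$$
For a noise rate $\eta\in[1/m,\eta^*]$, set
$$\theta=\frac{\eta}{1-\eta},\qquad p=\frac{\theta}{1+\theta-\gamma},\qquad\varepsilon=\frac{\eta\gamma}4.$$
Since $\theta\le1-\gamma$, we have $p\le1/2$, with equality when $\eta=\eta^*$. We also have
$$p-\eta=\frac{\eta\gamma}{1+\theta-\gamma}\ge2\varepsilon.\tag{1}$$

**Theorem 4 (Formal Version of Theorem 2).**

*(a) Consider any SQ algorithm that makes at most $n^{T/4}$ queries of tolerance $n^{-T/4}$. There are a Massart distribution of rate $\eta$ for $\mathcal C_{m,T}$ and a valid oracle on which, with probability at least $2/3$, its hypothesis has error at least $p-n^{-T/4}>\eta+\varepsilon$.*

*(b) Under Assumption 1, the class $\mathcal C$ is not Massart learnable at any fixed rate $\eta\in(0,1/2)$. At rate $\eta^*$, no polynomial-time algorithm attains error $1/2-1/\mathrm{poly}(n)$.*

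Taking $m=T^4$ gives the bounds in Theorem 2. Letting $T$ grow slowly with $m$ makes (a) superpolynomial while $\varepsilon$ vanishes arbitrarily slowly.

We first describe the hard distributions, then show that their distinguishing events cannot be guessed, and finally generate them from LPN samples.

### 5.1 The Hard Mixture

Choose any $\nu\in(0,\theta^2/4]$, and let $\rho=1-2\nu\ge1/2$. Let $U$ be the uniform distribution on $\Sigma^R$. For a fixed $\mathbf v$, put $\Phi=\prod_{g=1}^T(1-qA_g)$ and
$$P_{+}(x)=U(x)\,(1-\gamma\Phi)\prod_{g=1}^T(1+\rho t_g),\qquad P_{-}(x)=U(x)\prod_{g=1}^T(1-\rho t_g).$$
The distribution $\mathcal M_{\mathbf v}$ draws $y=+1$ with probability $p$, and $y=-1$ otherwise, and then draws $x\sim P_y$.

The factors $1\pm\rho t_g$ make the label reliable when the votes are not tied. A tie requires an even number of active groups. In that case $\Phi\ge1$, and the factor $1-\gamma\Phi$ brings the noise rate down to at most $\eta$.

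**Lemma 6.** *Both $P_+$ and $P_-$ are probability distributions, and $\mathcal M_{\mathbf v}$ is a Massart distribution of rate $\eta$ for $c_{\mathbf v}$. Its noise rate is exactly $\eta$ outside a set of probability at most $T/q$.*

We compare $\mathcal M_{\mathbf v}$ with the *null distribution* $\mathcal N$, in which $x\sim U$ and, independently, $y=+1$ with probability $p$. Since $p\le1/2$, every hypothesis has error at least $p$ under $\mathcal N$.

### 5.2 Hiding the Distinguishing Events

For $\alpha=(\alpha_1,\dots,\alpha_R)\in(\mathbb F_2^{R+1})^R$, define the character $\chi_\alpha(x)=(-1)^{\sum_i\langle\alpha_i,z_i\rangle}$. The *support* of $\alpha$ is the set of blocks $i$ with $\alpha_i\neq0$.

Given a label $y$, draw a random *plan* $(\alpha^g,y_g)_{g\in S}$ as follows, with all choices independent.

- Every $g\in[T]$ belongs to $S$, with $y_g=y$. The vector $\alpha^g$ is zero outside group $g$. In each block of group $g$, its last bit is 1 and its other bits are uniform.
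- If $y=+1$, then with probability $\kappa=\gamma(q-1)^T/\rho\le1$ we also put $0$ in $S$, with $y_0=(-1)^{T+1}$. The last bit of $\alpha^0$ is zero in every block. In each group, its remaining $RT$ bits form a uniform nonzero string.

The distribution of the plan does not depend on $\mathbf v$.

**Lemma 7.** *For each label $y$,*
$$\frac{P_y(x)}{U(x)}=\mathbb E_{\mathrm{plan}}\prod_{g\in S}\bigl(1+\rho\,y_g\,\chi_{\alpha^g}(x)\bigr).$$
*In every plan, each nonempty sum of the vectors $\alpha^g$ has support of size at least $T$. In particular, these vectors are linearly independent.*

Every deviation from $U$ therefore involves at least $T$ of the secret vectors at once. As a result, a fixed event is distinguishing for very few targets.

**Lemma 8.** *For every query $\phi$ and uniformly random $\mathbf v$,*
$$\mathbb E_{\mathbf v}\bigl(\mathbb E_{\mathcal M_{\mathbf v}}\phi-\mathbb E_{\mathcal N}\phi\bigr)^2\le4\,(8/n)^T.$$

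*Proof of Theorem 4(a).* Let $\tau=n^{-T/4}$. The oracle returns $\mathbb E_{\mathcal N}\phi$ whenever this is a valid answer, and the true expectation otherwise.

Fix the algorithm's coins and run it on the answers $\mathbb E_{\mathcal N}\phi$. This determines its queries and its hypothesis $h$. Append the query $\mathbf 1[h(x)\ne y]$, for a total of at most $2n^{T/4}$ queries. By Lemma 8 and Markov's inequality, the fraction of $\mathbf v$ for which some query deviates from its null value by more than $\tau$ is at most
$$2n^{T/4}\cdot\frac{4(8/n)^T}{\tau^2}=8\left(\frac{8}{n^{1/4}}\right)^T<\frac13 .$$
For every other $\mathbf v$, the algorithm outputs $h$, and $err(h)\ge p-\tau$. Averaging over the coins gives a single $\mathbf v$ on which this happens with probability at least $2/3$.

Finally, $\varepsilon\ge1/(8mn)>n^{-3/2}\ge\tau$, so (1) gives $p-\tau>\eta+\varepsilon$. ∎

### 5.3 A Randomized Mapping from Noisy Parities

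Let $\ell=Tm$. Identify $\mathbb F_2^m$ with the field of $n$ elements, and view $s\in\mathbb F_2^\ell$ as a polynomial of degree less than $T$ over that field. Let $\mathbf v(s)$ consist of its values at $R$ fixed distinct points.

For any set $I$ of at least $T$ blocks, the $\mathbb F_2$-linear map $s\mapsto(v_i)_{i\in I}$ is injective. Its transpose $\Lambda_I$ is therefore surjective, and
$$\Lambda_I\bigl((f_i)_{i\in I}\bigr)=u\quad\Longrightarrow\quad\sum_{i\in I}\langle f_i,v_i\rangle=\langle u,s\rangle.\tag{2}$$

The following procedure $\mathbf{Map}$ produces one labeled example without knowing $s$.

1. Draw $y=+1$ with probability $p$, and $y=-1$ otherwise. Draw a plan for $y$, and let $I_g$ be the support of $\alpha^g$.
2. For each $g\in S$, take a fresh input sample $(u_g,a_g)$. Choose $(f_i^g)_{i\in I_g}$ uniformly from $\Lambda_{I_g}^{-1}(u_g)$.
3. For each block $i$, let $k_i\in\{1,2\}$ be the number of $g\in S$ with $i\in I_g$. Let $J_i$ be the set of indices $j$ with $G_j^\top\alpha_i^g=f_i^g$ for all these $g$. Independently for each block, accept with probability $|J_i|\,n^{k_i}/(2d)$ and, on acceptance, choose $j_i$ uniformly from $J_i$. If any block rejects, return to Step 2.
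4. Write $y_g=(-1)^{e_g}$. Choose $(b_1,\dots,b_R)$ uniformly subject to $\sum_i\langle\alpha_i^g,b_i\rangle=a_g+e_g$ for all $g\in S$. Output $(x,y)$, where $x_i=(j_i,b_i)$.

**Lemma 9.** *The procedure $\mathbf{Map}$ is well defined, and each attempt succeeds with probability $2^{-R}$. On LPN samples of rate $\nu$ with secret $s$, its output has distribution $\mathcal M_{\mathbf v(s)}$. On uniform pairs, its output has distribution $\mathcal N$.*

*Proof of Theorem 4(b).* Here $m=T^4$, so $\ell=T^5$ and $n=2^{\ell^{4/5}}$. A fixed $\eta$ lies in $[1/m,\eta^*]$ for all large $T$, and we take $\nu=\theta^2/4$. For $\eta=\eta^*$ we take $\nu=1/16$. In both cases $\nu$ is a constant, and $1/\varepsilon$ and $1/(1-2\eta)$ are $O(n)$.

If either claim fails, then by (1) some $\mathrm{poly}(n)$-time learner attains error at most $p-\Delta$ on every $\mathcal M_{\mathbf v}$, with probability at least $2/3$, for some $\Delta\ge1/\mathrm{poly}(n)$.

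Run this learner on examples from $\mathbf{Map}$, enforcing its time bound and that of its hypothesis. Measure the error of the hypothesis on $O(1/\Delta^2)$ fresh examples, and accept if it is below $p-\Delta/2$. By Lemma 9 and Hoeffding's inequality, we accept LPN samples with probability at least $0.65$ and uniform pairs with probability at most $0.01$.

To bound the running time, stop each call to $\mathbf{Map}$ after $n^2$ attempts and implement its random choices with $n$ bits of precision. Since $2^R\le n$, this changes the distribution of each example by $2^{-\Omega(n)}$ in total variation. By Lemma 1, the acceptance probabilities change by $o(1)$.

With the table hard-wired, we obtain a distinguisher of size $\mathrm{poly}(n)=2^{O(\ell^{4/5})}$ and advantage above $1/3$ for infinitely many $\ell$. This contradicts Assumption 1. ∎

## 6 Future Work

Our separation leaves room for a general reduction with a weaker guarantee. Is every SQ learnable class learnable under Massart noise in polynomial time for each *fixed* $\varepsilon$? Theorem 4(a), applied with constant $T$, shows that for SQ algorithms the exponent would have to grow as $\varepsilon$ shrinks.

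Our lower bound is quasi-polynomial, and this is inherent to the class, which has only $n^R$ concepts. It would be interesting to find an exponential separation, or one for a natural class that needs no random table.

## A Missing Details and Proofs

### A.1 Missing Proofs in Section 3

*Proof of Lemma 2.* For (G1), fix $Y$ and $j$. Suppose a fiber of $M_j$ contains at least $2^r$ points of $Y$. The affine span of at most $r$ points has size at most $2^{r-1}$. Choosing points one at a time, we therefore find at least $(2^{r-1})^{r+1}$ ordered, affinely independent $(r+1)$-tuples of $Y$ in that fiber.

There are at most $L^{r+1}$ affinely independent tuples in $Y$, and each lies in a single fiber with probability $2^{-Rr}$. By Markov's inequality, a fiber this large exists with probability at most
$$\left(\frac{L}{2^{r-1}}\right)^{r+1}2^{-Rr}=(8R)^{r+1}2^{-Rr}\le2^{-Rr/2}\le n^{-5}.$$
Here we used $r+1\le2r$ and $4\log(8R)\le R$, which holds for $R\ge36$.

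The matrices are independent, so at least $L$ indices have such a fiber with probability at most $(dn^{-5})^L=n^{-2L}$. A union bound over at most $n^L$ sets $Y$ shows that (G1) fails with probability at most $1/n$.

For (G2), distinct nonzero vectors over $\mathbb F_2$ are linearly independent. The count is therefore binomial with mean $d/n^2=n$, and it exceeds $2n$ with probability at most $e^{-n/3}$. There are at most $2^{2R+2}n^2\le4n^4$ choices of $(\alpha,\alpha',f,f')$, and $4n^4e^{-n/3}\le1/n$. The last assertion follows by summing over $f'$. ∎

*Proof of Lemma 3.* Suppose $Y$ is a set of $L$ such vectors. Let $F(\sigma)$ be the fraction of $Y$ that matches $\sigma$. Then $\mathbb E_\mu F\ge1/(2R)$. Since $F\le1$, the set $B=\{\sigma:F(\sigma)\ge1/(4R)\}$ has $\mu(B)\ge1/(4R)$.

If $(j,b)\in B$, the fiber of $M_j$ over the first $R$ bits of $b$ contains at least $L/(4R)=2^r$ points of $Y$. By (G1), fewer than $L$ indices $j$ occur in $B$. Each has at most $4R$ such fibers, since fibers are disjoint, and the last bit of $b$ has two values. Hence $|B|<8RL$ and $\mu(B)<8RL/K=1/(4R)$, a contradiction. ∎

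### A.2 Missing Proofs in Section 4

*Proof of Lemma 4.* Each node has at most $2R(2K+2L)\le8RK=1024R^42^r$ children. For $R\ge36$ we have $11+4\log R\le R$. Using also $Rr\le10m+R$ and $R^2\le m$,
$$R\log(8RK)\le R(11+4\log R)+10m\le11m.$$
Thus $(8RK)^R\le n^{11}$, which bounds both the number of leaves and $1/\omega$. The tree has at most twice this many nodes. The same inequality gives $4K\le n$, so $\tau\ge n^{-12}$. ∎

*Proof of Lemma 5.* Let $c=c_{\mathbf v}$. Define the *outcome* of block $i$ to be $\bot$ if $v_i$ does not match $x_i$, and to be the check bit otherwise. The value $c(x)$ depends only on the $R$ outcomes.

We descend the tree while maintaining the following invariant. At depth $k$ we have a node $E$ with $\mathcal D(E)\ge(3K)^{-k}$, and a set $I$ of $R-k$ blocks such that every outcome outside $I$ is constant on $E$. The invariant holds at the root.

If some label has conditional probability at least $2/3$ on $E$, then $|\mathbb E[c\mathbf 1_E]|\ge\mathcal D(E)/3\ge\omega/3$, and we stop. This must happen when $I$ is empty.

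Otherwise $k<R$, and both labels have conditional probability above $1/3$. All points of $E$ whose outcomes in $I$ are all $\bot$ share one label. Let $y$ be the opposite label, or either label if there are no such points. Put
$$\pi=\Pr[x\in E,\ c(x)=y]>\mathcal D(E)/3\ge\omega,$$
so that $\tau\le\pi/(4K)$.

Every point of $E$ with label $y$ has a match in some block of $I$. Hence for some $i\in I$, the law $\mu$ of $x_i$ given $x\in E$ and $c(x)=y$ satisfies $\mu(E_{v_i})\ge1/R$. There are two cases.

*Some $\sigma$ has $\mu(\sigma)>1/K$.* Every symbol whose estimate is at least that of $\sigma$ has $\mu$-probability above $1/K-2\tau/\pi\ge1/(2K)$. There are fewer than $2K$ such symbols, so $\sigma$ is kept. Its child has probability at least $\pi/K$.

*No such symbol exists.* Every $v$ whose estimate is at least that of $v_i$ has $\mu(E_v)\ge1/R-1/(2K)\ge1/(2R)$. By Lemma 3 there are fewer than $L$ such vectors, so $v_i$ is kept. One of its two children has probability at least $\pi/(2R)\ge\pi/K$.

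In both cases the child has probability at least $\mathcal D(E)/(3K)$, and the outcome of block $i$ is constant on it. Removing $i$ from $I$ restores the invariant at depth $k+1$. ∎

### A.3 Missing Proofs in Section 5

*Proof of Lemma 6.* Under $U$ the residues are independent and uniform. Hence the $A_g$ are independent $\mathrm{Bernoulli}(1/q)$ variables, and the check bits are uniform and independent of them. Averaging over the check bits replaces each product $\prod_g(1\pm\rho t_g)$ by 1. Also $\mathbb E_U\Phi=0$ and $\gamma|\Phi|\le1/2$. So both $P_+$ and $P_-$ are positive and have total mass 1.

Let $\lambda=(1+\rho)/(1-\rho)=(1-\nu)/\nu$, so that $\lambda\ge3/\theta^2\ge3$. Let $t=\sum_gt_g$. Since $p/(1-p)=\theta/(1-\gamma)$, the odds of the label $+1$ at $x$ are
$$O(x)=\frac{\Pr[y=+1\mid x]}{\Pr[y=-1\mid x]}=\theta\,\lambda^{t}\,\frac{1-\gamma\Phi}{1-\gamma}.$$
The Massart condition asks for $O(x)\le\theta$ when $t\le0$, and for $O(x)\ge1/\theta$ when $t\ge1$.

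- If $t=0$, the number of active groups is even. Then $\Phi\ge1$, so $O(x)\le\theta$.
- If $t\le-1$, then $O(x)\le\frac{\theta}{\lambda}\cdot\frac{3/2}{1/2}\le\theta$.
- If $t\ge1$, then $O(x)\ge\theta\lambda/2\ge1/\theta$.

When no group is active, $t=0$ and $\Phi=1$, so the noise rate is exactly $\eta$. Since $T\ge2$, independence gives $\mathbb E_U[A_g\Phi]=0$. Thus each group is active with probability $1/q$ under both $P_+$ and $P_-$, and a union bound gives the last claim. ∎

*Proof of Lemma 7.* For uniform $\alpha$, the expectation of $(-1)^{\langle\alpha,z\rangle}$ is $\mathbf 1[z=0]$. Hence $\mathbb E\chi_{\alpha^g}=t_g$ for $g\in[T]$. Removing the zero string from the average in each group gives
$$\mathbb E\chi_{\alpha^0}=\prod_{g=1}^T\frac{qA_g-1}{q-1}=\frac{(-1)^T\Phi}{(q-1)^T}.$$
So the factors with $g\in[T]$ have expectations $1+\rho yt_g$. When $y=+1$, the optional factor has expectation $1-\kappa\rho\Phi/(q-1)^T=1-\gamma\Phi$. The factors are independent, which proves the identity.

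A sum that includes $\alpha^g$ for some $g\in[T]$ has last bit 1 in all $T$ blocks of group $g$. The only other nonempty sum is $\alpha^0$, which is nonzero in some block of each of the $T$ groups. ∎

*Proof of Lemma 8.* Fix a function $\psi:\Sigma^R\to[-1,1]$ and a vector $\alpha$ whose support $I$ has size at least $T$. Let $f(x)=(G_{j_i}^\top\alpha_i)_{i\in I}$. By (G2) and the independence of the blocks, each value of $f(x)$ has probability at most $(2/n)^T$ under $U$. Grouping contexts by this value,
$$\mathbb E_U[\psi\chi_\alpha]=\sum_f w_f\,(-1)^{\sum_{i\in I}\langle f_i,v_i\rangle},\qquad w_f=\mathbb E_U\Bigl[\psi(x)(-1)^{\sum_i\langle\alpha_i,b_i\rangle}\mathbf 1[f(x)=f]\Bigr].$$
The coefficients $w_f$ do not depend on $\mathbf v$, and $|w_f|\le\Pr_U[f(x)=f]$. Parseval's identity gives
$$\mathbb E_{\mathbf v}\bigl(\mathbb E_U[\psi\chi_\alpha]\bigr)^2=\sum_fw_f^2\le(2/n)^T.$$

Now expand the product in Lemma 7. This writes $\mathbb E_{\mathcal M_{\mathbf v}}\phi-\mathbb E_{\mathcal N}\phi$ as an average, over $y$ and the plan, of sums of fewer than $2^{T+1}$ terms $\mathbb E_U[\phi(\cdot,y)\chi_\alpha]$. Each term has a coefficient of magnitude at most 1, and each $\alpha$ has support of size at least $T$. By the triangle inequality in $L^2(\mathbf v)$, the difference has norm at most $2^{T+1}(2/n)^{T/2}=2(8/n)^{T/2}$. ∎

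*Proof of Lemma 9.* By Lemma 7, each $I_g$ has size at least $T$, so the preimages in Step 2 exist. The same lemma shows that the constraints in Step 4 are linearly independent. When $k_i=2$, the two nonzero vectors $\alpha_i^g$ differ in their last bit. Property (G2) therefore shows that the acceptance probabilities in Step 3 are at most 1.

Condition on $y$, the plan and $s$, and consider one attempt. Let $\xi_g=a_g+\langle u_g,s\rangle$. A uniform preimage of a uniform vector under a surjective linear map is uniform. Hence all the $f_i^g$ are independent and uniform, and they are independent of the $\xi_g$.

For any block $i$ and index $j$, we have $j\in J_i$ with probability $n^{-k_i}$. Given this, the block accepts and chooses $j$ with probability $n^{k_i}/(2d)$. So each $j$ is chosen with probability $1/(2d)$, independently across blocks. The attempt therefore succeeds with probability $2^{-R}$. Given success, $(j_1,\dots,j_R)$ is uniform, and the $\xi_g$ are independent $\mathrm{Bernoulli}(\nu)$ variables that are independent of it.

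By (2) and Steps 3 and 4, for each $g\in S$,
$$\sum_i\langle\alpha_i^g,z_i\rangle=\sum_{i\in I_g}\langle f_i^g,v_i\rangle+a_g+e_g=\xi_g+e_g.$$
Given the indices $j_i$, the residue vector $z$ is a fixed shift of $(b_1,\dots,b_R)$. It is therefore uniform subject to these linearly independent equations. Thus $\chi_{\alpha^g}(x)=y_g$ with probability $1-\nu$, independently for each $g$, and the density of $x$ with respect to $U$ is
$$\prod_{g\in S}\bigl(1+\rho\,y_g\,\chi_{\alpha^g}(x)\bigr).$$
Averaging over the plan gives $P_y$ by Lemma 7, so the output has distribution $\mathcal M_{\mathbf v(s)}$.

On uniform pairs the same argument applies with any fixed $s$, and the $\xi_g$ are uniform. The density of $x$ is then 1 for both labels, so the output has distribution $\mathcal N$. ∎
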